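\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}^1(\QQ_p)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\pbad}{\mathbf{PBad}}
\newcommand{\lmad}{\mathbf{LMad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Substitution patterns and the $p$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
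Let $x$ be a counterexample to the $p$-adic Littlewood conjecture and
let $w$ be a limit point of the shifts of its continued fraction
expansion. We prove that for almost all substitutions $\sigma$ of
large constant length there is an $n$ such that $w$ avoids the pattern
$\sigma^n(b)$: apart from a degenerate periodic case, no choice of
blocks for the letters turns this pattern into a factor of $w$. For
odd $p$ we show that $w$ is not a non-periodic morphic image of the
Thue--Morse word, which answers a question of Badziahin for these
primes. The period-doubling and paperfolding words are excluded for
all $p$. The main tool is a general theorem which forces the matrices
of nested return words to stabilize a $p$-adic direction faster than
exponentially.
\end{abstract}

\section{Introduction}

The $p$-adic Littlewood conjecture was formulated by de~Mathan and
Teuli\'e~\cite{MT}.

\begin{conjecture}[PLC]
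For every prime $p$ and every $x\in\RR$,
$$
\liminf_{q\to\infty} q\cdot|q|_p\cdot\|qx\|=0,
$$
where $\|\cdot\|$ is the distance to $\ZZ$.
\end{conjecture}

It is open for every $p$. Einsiedler and Kleinbock~\cite{EK} deduced
from the measure rigidity theorem of Lindenstrauss~\cite{Lin} that the
exceptions form a set of Hausdorff dimension zero. The analogue for
Laurent series is false in characteristic $3$~\cite{ANL} and in fact
in every odd characteristic~\cite{LS}. The counterexample
in~\cite{ANL} is generated by a substitution, so self-similar
expansions are a natural test case for PLC itself. Expansions in base
$p$ are considered in~\cite{BKN}. Here we deal with continued
fractions.

For irrational $x=[a_0;a_1,a_2,\ldots]$ put
$w_{CF}(x)=a_1a_2\ldots$, and let $\TT$ be the left shift. The limit
points of the sequence $\TT^nw_{CF}(x)$ are the \emph{limit words} of
$x$. Badziahin, Bugeaud, Einsiedler and Kleinbock~\cite{BBEK} proved
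PLC when $w_{CF}(x)$ has positive entropy, and also when some tail of
it is recurrent. A condition on a limit word is of a different kind.
It prescribes long blocks of partial quotients and leaves everything
between them free. The first result of this kind is due to Bugeaud,
Drmota and de~Mathan~\cite{BDM}.

\begin{ntheorem}[BDM]
If $x$ has a periodic limit word then $x$ satisfies PLC.
\end{ntheorem}

Badziahin~\cite{Bad} extended it to three further classes of limit
words: words of complexity at most $n+C$, words built by a reversible
concatenation rule, and uniformly recurrent words for which certain
bipartite graphs of factors have boundedly many components. His proofs
rely on $p$-adic matrices of infinite order which reappear at all
scales of the word. He pointed out that these results miss the
Thue--Morse word and asked whether it can be excluded as well.

The difficulty is common to substitutions which are not invertible.
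When such a substitution is iterated, the associated matrices may
converge $p$-adically to a finite group, and then no matrix of
infinite order survives. In this paper we use the \emph{speed} of the
convergence instead of its limit. This allows us to treat almost all
substitutions of large constant length and, for odd $p$, the
Thue--Morse word. We do not settle PLC, and we do not cover all
substitutions.

The results are stated in Section~\ref{sec_res}. The general theorem
behind them is formulated in Section~\ref{sec_core} and proved in
Section~\ref{sec_coreproof}. The remaining sections contain the
applications.

\section{Words which do not appear in $\lmad$}\label{sec_res}

The prime $p$ is fixed throughout. For a finite word $u=a_1\ldots a_n$
over $\NN=\{1,2,\ldots\}$ put
$$
A_u=A_{a_1}\cdots A_{a_n},\qquad
A_a=\begin{pmatrix}0&1\\1&a\end{pmatrix}.
$$
A point of $\PP$ is always represented by a primitive row vector
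$v\in\ZZ_p^2$, and matrices act on the right. We write $|z|$ for the
supremum norm of a real vector. Let $\pbad_\epsilon$ be the set of
$v\in\PP$ such that
$$
|vz|_p\ge\epsilon|z|^{-2}\quad\text{for all columns }z\in\ZZ^2\setminus\{0\}.
$$
This set is closed and has no rational points. Following~\cite{Bad},
we denote by $\lmad_{\epsilon,N}$ the set of pairs
$(w,v)\in\{1,\ldots,N\}^\NN\times\PP$ such that
$vA_u\in\pbad_\epsilon$ for every prefix $u$ of $w$. It is compact and
invariant under the map $(aw,v)\mapsto(w,vA_a)$. The union of these
sets over $\epsilon>0$ and $N\in\NN$ is $\lmad$.

Let $c(x)=\liminf_{q\to\infty}q\|qx\|$. The property
\begin{equation}\label{eq_lagr}
\inf_{k\ge0}c(p^kx)=0
\end{equation}
implies PLC for $x$. For $p=2$ it is the variant of PLC studied
in~\cite{VV}. We use the following version
of~\cite[Proposition~2]{Bad}.

\begin{proposition}\label{prop_limit}
If~\eqref{eq_lagr} fails then for every limit word $w$ of $x$ there is
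$v\in\PP$ with $(w,v)\in\lmad$.
\end{proposition}

We now fix some terminology. Let $\cA$ be an alphabet of $r\ge2$
letters and let $F$ be the free group on $\cA$. All morphisms of words
are non-erasing. A substitution $\sigma:\cA^*\to\cA^*$ is
\emph{primitive} if for some $n$ each word $\sigma^n(b)$, $b\in\cA$,
contains every letter. It extends to an endomorphism of $F$, and it is
\emph{invertible} if this is an automorphism. Consider the graph with
vertices $b^-,b^+$ ($b\in\cA$) in which $b^+$ is joined to $c^-$
whenever $bc$ is a factor of some $\sigma^n(a)$. We call $\sigma$
\emph{connected} if this graph is connected. For example, the
Fibonacci and Tribonacci substitutions are invertible and connected.

Put $G=\Gl_2(\ZZ/p^2\ZZ)$. If $\pi:F\to G$ is a homomorphism and
$\pi\sigma^e=\pi$ for some $e\ge1$, then $\sigma^e$ maps the finitely
generated free group $\ker\pi$ into itself. It therefore acts on the
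abelianization of $\ker\pi$ by an integer matrix. We call $\sigma$
\emph{$p$-nondegenerate} if none of these matrices has an eigenvalue
which is zero or a root of unity. For trivial $\pi$ this is a
condition on the incidence matrix of $\sigma$. The whole property can
be checked by a finite computation.

Finally, a morphism $\varphi:\cA^*\to\NN^*$ is
\emph{$\sigma$-aperiodic} if there is no $n$ for which the words
$\varphi(\sigma^n(b))$, $b\in\cA$, are all powers of one word. When
the incidence matrix of $\sigma$ is non-singular, every injective
$\varphi$ has this property.

\begin{theorem}\label{th_pattern}
Let $\sigma$ be a primitive substitution which is either
$p$-nondegenerate, or invertible and connected. For all $\epsilon>0$
and $N\in\NN$ there is $n\in\NN$ with the following property. If
$(w,v)\in\lmad_{\epsilon,N}$ then $w$ has no factor
$\varphi(\sigma^n(b))$ with $b\in\cA$ and $\varphi$ a
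$\sigma$-aperiodic morphism.
\end{theorem}

The number $n$ does not depend on $\varphi$. So the theorem applies to
words which need not be substitutive or of low complexity. It is
enough that they contain $\varphi_n(\sigma^n(b))$ for every $n$, with
unrelated $\sigma$-aperiodic morphisms $\varphi_n$. The next result
shows that the hypothesis on $\sigma$ is the typical case.

\begin{theorem}\label{th_random}
Fix $p$ and $\cA$. Among the substitutions on $\cA$ which send every
letter to a word of length $k$, the proportion of primitive
$p$-nondegenerate ones tends to $1$ as $k\to\infty$.
\end{theorem}

The criterion of~\cite[Theorem~4]{Bad} does not apply to non-periodic
fixed points of such substitutions. Indeed, by
recognizability~\cite{Mosse} a long factor determines its position
modulo a large power of $k$, so the graphs in that criterion have
unboundedly many components.

The Thue--Morse substitution $a\mapsto ab$, $b\mapsto ba$ is
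degenerate for every $p$, because its incidence matrix is singular. We
treat it by a separate computation.

\begin{theorem}\label{th_tm}
Let $p$ be odd, let $w_{tm}=abbabaab\ldots$ be the Thue--Morse word,
and let $\varphi:\{a,b\}^*\to\NN^*$ be a morphism with
$\varphi(ab)\ne\varphi(ba)$. Then $(\varphi(w_{tm}),v)\notin\lmad$ for
every $v\in\PP$. The same holds for $p=2$ if $\varphi(a)$ and
$\varphi(b)$ are two distinct odd letters.
\end{theorem}

For odd $p$ this answers the question in the last remark
of~\cite[Section~2]{Bad}. The general case $p=2$ remains open. Our
last result is elementary and covers two more classical automatic
words.

\begin{theorem}\label{th_hole}
Let $Y\subset\{1,\ldots,N\}^\ZZ$ be a minimal subshift containing two
points which differ in exactly one position. If $y\in Y$ and
$w=y_0y_1\ldots$ then $(w,v)\notin\lmad$ for every $v\in\PP$.
\end{theorem}

The $n$th letter of the period-doubling word is determined by
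$\ord_2n$ modulo $2$, and that of the regular paperfolding word by the
odd part of $n$ modulo $4$. These rules make sense for all $n\ne0$.
Shifting by $2^m$ or $3\cdot2^m$ shows that either letter may be put
in position $0$. So Theorem~\ref{th_hole} applies to both words,
written with any two distinct positive integers.

\begin{corollary}
Suppose that a limit word $w$ of $x$ satisfies one of the following.
\begin{itemize}
\item For some $\sigma$ as in Theorem~\ref{th_pattern} and every $n$,
the word $w$ has a factor $\varphi_n(\sigma^n(b))$ with $\varphi_n$ a
$\sigma$-aperiodic morphism.
\item $w=\varphi(w_{tm})$, where $p$ and $\varphi$ are as in
Theorem~\ref{th_tm}.
\item $w$ is the period-doubling or the regular paperfolding word.
\end{itemize}
Then $x$ satisfies~\eqref{eq_lagr}, and hence PLC.
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{prop_limit}]
Let $c_0>0$ be the infimum in~\eqref{eq_lagr}. The partial quotients
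of $x$ are bounded by some $N$, and the denominators of its
convergents satisfy $(q_n,q_{n+1})=(q_{n-1},q_n)A_{a_{n+1}}$. By
compactness $w$ is the first coordinate of a limit point $(w,v)$ of
the sequence $(\TT^nw_{CF}(x),(q_{n-1},q_n))$. The set of these limit
points is invariant, so it suffices to check that
$v\in\pbad_{c_0/4}$.

Let $z\in\ZZ^2\setminus\{0\}$ and suppose that $p^k$ divides $vz$.
Far enough along the subsequence which defines $(w,v)$, the integer
$Q=(q_{n-1},q_n)z$ is divisible by $p^k$. It is non-zero, since
$q_{n-1}$ and $q_n$ are coprime and tend to infinity. We have
$|Q|\le2|z|q_n$ and $\|Qx\|\le2|z|/q_n$. The second bound forces
$|Q|\to\infty$. Hence $c_0\le c(p^kx)\le4|z|^2p^{-k}$.
\end{proof}

\section{Core result}\label{sec_core}

We equip $\PP$ with the ultrametric $d(v,v')=|v_1v_2'-v_2v_1'|_p$.
The group $\Gl_2(\ZZ_p)$ acts by isometries. For a subgroup $H$ put
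$$
\delta_v(H)=\max_{g\in H}d(vg,v).
$$
The ultrametric inequality shows that the maximum is attained on any
non-empty set of generators of $H$.

A \emph{tower of height $\ell$} in an infinite word $w$ consists of
prefixes $W_0,\ldots,W_{\ell+1}$ of $w$ and non-empty finite sets of
words $S_0,\ldots,S_\ell$ such that
\begin{itemize}
\item if $u\in S_j$ then $uW_j$ is a prefix of $W_{j+1}$ and
$A_u\equiv I\pmod{p^2}$;
\item the groups $H_j=\langle A_u:u\in S_j\rangle$ satisfy
$H_0\supseteq H_1\supseteq\cdots\supseteq H_\ell$.
\end{itemize}
Thus $S_j$ is a set of returns to $W_j$ which take place inside
$W_{j+1}$.

\begin{theorem}\label{th_core}
For all $\epsilon>0$ and $N,M\in\NN$ there is $\ell_0$ with the
following property. If $(w,v)\in\lmad_{\epsilon,N}$ then every tower
of height $\ell\ge\ell_0$ in $w$ satisfies
$$
\delta_v(H_\ell)\le p^{-M\ell}\,\delta_v(H_0).
$$
\end{theorem}

The lengths of the words play no role in this statement. That is the
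source of the uniformity in Theorem~\ref{th_pattern}.

\section{Proof of Theorem~\ref{th_core}}\label{sec_coreproof}

The idea is that a tower produces exponentially many points of the
form $vA_u$. If the displacements decay only exponentially, these
points resemble a Cantor set of positive dimension. This is ruled out
by the following result~\cite[Theorem~4.2]{BBEK}, which rests on
measure rigidity~\cite{Lin,EL}.

\begin{ntheorem}[BBEK]
For every $\eta>0$ the set of $(\theta,y)\in[0,1]\times\ZZ_p$ such
that
$$
\max\{a,b\}\cdot|a\theta-b|\cdot|ay-b|_p\ge\eta
\quad\text{for all integers }a\ge1,\ b\ge0
$$
has upper box dimension zero.
\end{ntheorem}

We need a version which holds uniformly in all small balls. Let
$\Pi_\eta$ be the set of $v\in\PP$ for which there is a row
$\xi\in\RR^2$ with $|\xi|=1$ and
\begin{equation}\label{eq_pi}
|z|\cdot|\xi z|\cdot|vz|_p\ge\eta\quad\text{for all }z\in\ZZ^2\setminus\{0\}.
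\end{equation}

\begin{lemma}\label{lem_pi}
If $(w,v)\in\lmad_{\epsilon,N}$ then $v\in\Pi_\eta$ with
$\eta=\epsilon/(4(N+1)^2)$.
\end{lemma}

\begin{proof}
Let $p_n/q_n$ be the convergents to $\theta=[0;w]$ and put
$\xi=(1,-\theta)$. The prefix of $w$ of length $n$ has the matrix
$A=\left(\begin{smallmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{smallmatrix}\right)$.
Since $|q_i\theta-p_i|\le1/q_n$ for $i=n-1,n$, we get
$$
|A^{-1}z|\le q_n|\xi z|+|z|/q_n .
$$
Given $z\ne0$, take the least $n\ge0$ with $q_n^2|\xi z|\ge|z|$. Then
$q_n^2|\xi z|\le(N+1)^2|z|$; for $n=0$ this follows from
$|\xi z|\le2|z|$. Therefore
$|A^{-1}z|^2\le4q_n^2|\xi z|^2\le4(N+1)^2|z||\xi z|$. It remains to
apply the condition $vA\in\pbad_\epsilon$ to the vector $A^{-1}z$.
\end{proof}

\begin{lemma}\label{lem_zoom}
For every $\eta>0$ there is a non-decreasing function $\nu$ with
$\log\nu(m)=o(m)$ such that, for all $k,m\ge1$, every closed ball of
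radius $p^{-k}$ contains at most $\nu(m)$ closed balls of radius
$p^{-k-m}$ which meet $\Pi_\eta$.
\end{lemma}

\begin{proof}
First we check that every $\Pi_\eta$ has upper box dimension zero.
Multiplying $\xi$ and $v$ by a signed permutation matrix
preserves~\eqref{eq_pi} and brings $\xi$ to the form $(\theta,-1)$
with $0\le\theta\le1$. If $v_2$ is not a unit, we multiply further by
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and
normalize $\xi$. This keeps the form of $\xi$, makes $v_2$ a unit and
divides $\eta$ by at most $4$. So $\Pi_\eta$ is covered by finitely
many isometric copies of the projection to $\ZZ_p$ of a set from
Theorem~BBEK.

Now let $B$ be a ball of radius $p^{-k}$ which meets $\Pi_\eta$. The
lattice $\Lambda=\{z\in\ZZ^2:|vz|_p\le p^{-k}\}$ has index $p^k$ and
is the same for all $v\in B$. By~\eqref{eq_pi} its first minimum
satisfies $\lambda_1^2\ge\eta p^k/2$. Minkowski's second theorem gives
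$\lambda_1\lambda_2\le p^k$, so $\lambda_2^2\le2p^k/\eta$. Let the
columns of $g$ be a basis of $\Lambda$ realizing the two minima.

For $v\in B$ put $v^*=p^{-k}vg$. This vector is integral. It is
primitive because $v=v^*(p^kg^{-1})$ and $p^kg^{-1}$ is integral.
Taking determinants gives
$$
d(v^*,v'^*)=p^k\,d(v,v')\qquad(v,v'\in B).
$$
If $(\xi,v)$ satisfies~\eqref{eq_pi} and $\xi^*=\xi g/|\xi g|$ then
for all $z\ne0$
$$
\eta\le|gz|\,|\xi gz|\,|vgz|_p\le4\lambda_2^2p^{-k}\,|z|\,|\xi^*z|\,|v^*z|_p .
$$
Hence $v\mapsto v^*$ is a similarity of ratio $p^k$ from
$B\cap\Pi_\eta$ into $\Pi_{\eta^2/8}$. We may take for $\nu(m)$ one
plus the number of balls of radius $p^{-m}$ which meet the latter set.
\end{proof}

\begin{lemma}\label{lem_power}
If $g\equiv I\pmod{p^2}$ then $d(vg^i,v)=|i|_p\,d(vg,v)$ for all
$i\in\NN$.
\end{lemma}

\begin{proof}
Write $g=I+h$. By the Cayley--Hamilton theorem applied to $p^{-2}h$,
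we have $h^j=c_jh+c_j'I$ with $c_1=1$ and $|c_j|_p\le p^{-2(j-1)}$.
Hence $d(vg^i,v)=\bigl|\sum_{j\ge1}\binom ijc_j\bigr|_p\,d(vg,v)$. The
first term of the sum is $i$. The term with index $j\ge2$ has absolute
value at most $|i|_p\,j\,p^{-2(j-1)}<|i|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_core}]
We may assume that $\delta_v(H_\ell)>0$. Write
$\delta_v(H_j)=p^{-k_j}$, so that $2\le k_0\le\cdots\le k_\ell$. Put
$$
V_j=\{vA_U:\ UW_j\text{ is a prefix of }w\}.
$$
Lemma~\ref{lem_pi} and the invariance of $\lmad_{\epsilon,N}$ give
$V_j\subset\Pi_\eta$. By the definition of a tower,
\begin{equation}\label{eq_V}
v\in V_{j+1}\subseteq V_j,\qquad V_{j+1}A_u\subseteq V_j\quad(u\in S_j).
\end{equation}
Fix $m$ with $\nu(m)<p^m$ and put $C=p^m$. This constant depends only
on $p$, $\epsilon$ and $N$.

\smallskip\noindent\emph{Step 1: $k_{n+C}>k_n$ whenever
$n+C\le\ell$.} Suppose that $k_n=\cdots=k_{n+C}=k$. Let $B$ be the
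ball of radius $p^{-k}$ about $v$. It is invariant under $H_n$. Let
$X_j$ be the set of balls of radius $p^{-k-m}$ in $B$ which meet
$V_j$. The sets $X_n\supseteq\cdots\supseteq X_{n+C}$ are non-empty
and have fewer than $C$ elements. So $X_j=X_{j+1}$ for some $j$ with
$n\le j<n+C$. By~\eqref{eq_V} the generators of $H_j$ permute the
finite set $X_j$, and hence so does $H_j$. But $H_j$ contains $g$ with
$d(vg,v)=p^{-k}$. By Lemma~\ref{lem_power} the points $vg^i$,
$0\le i<p^m$, lie in distinct balls of radius $p^{-k-m}$. Thus $X_j$
has $p^m=C$ elements, a contradiction.

\smallskip\noindent\emph{Step 2.} Let $s=\lfloor\ell/C\rfloor$. For
$0\le i\le s$ choose $g_i=A_u$ with $u\in S_{iC}$ and
$d(vg_i,v)=p^{-k_{iC}}$. By~\eqref{eq_V} the points
$$
v\,g_s^{e_s}\cdots g_1^{e_1}g_0^{e_0},\qquad e_0,\ldots,e_s\in\{0,1\},
$$
belong to $V_0$. They are all within $p^{-k_0}$ of $v$. Take two
different choices of exponents and let $i$ be the least index at which
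they differ. After cancelling the common factors on the right we have
to compare $yg_i$ with $y'$, where by Step~1 both $y$ and $y'$ are at
distance less than $p^{-k_{iC}}$ from $v$. So the distance between the
two points is exactly $p^{-k_{iC}}\ge p^{-k_\ell}$.
Lemma~\ref{lem_zoom} now gives
$$
\nu(k_\ell-k_0+1)\ge2^{s+1}\ge2^{\ell/C}.
$$
Since $\log\nu(m)=o(m)$, we get $k_\ell-k_0\ge M\ell$ as soon as
$\ell$ is large in terms of $p$, $\epsilon$, $N$ and $M$.
\end{proof}

\section{Towers coming from a substitution}\label{sec_towers}

To use Theorem~\ref{th_core} we have to know which group is generated
by the returns that are trivial modulo $p^2$. Return groups and their
finite images have been studied in~\cite{BGNPP,GGLS}. We give a direct
proof of the statement we need.

\begin{lemma}\label{lem_return}
Let $\sigma$ be primitive and connected. There are a power $\tau$ of
$\sigma$ and a letter $a$ such that $\tau(a)$ begins with $a$ and the
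following holds for every homomorphism $\pi:F\to G$.
\begin{itemize}
\item[\rm(i)] $\pi\tau^2=\pi\tau$.
\item[\rm(ii)] If $\pi\tau=\pi$ then there is a non-empty finite set
of words $S\subset\ker\pi$ such that $ua$ is a prefix of $\tau(a)$ for
all $u\in S$, and $\tau(\ker\pi)\subseteq\langle S\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
A self-map of a finite set has an idempotent power. So there is a
power $\tau$ which satisfies (i) and for which some $\tau(a)$ begins
with $a$. Replacing $\tau$ by a power keeps these properties and does
not change the finite set of $\pi$ with $\pi\tau=\pi$. It therefore
suffices to fix one such $\pi$ and prove (ii) for all large powers of
$\tau$. Put $Q=\pi(F)$ and $K=\ker\pi$. Prefixes and factors below are
those of the fixed point $\lim\tau^i(a)$.

For $b\in\cA$ let $Q_b=\{\pi(u):ub\text{ is a prefix}\}$. If $u'a$ and
$u$ are prefixes then so is $\tau^i(u')u$ for large $i$, and its image
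under $\pi$ is $\pi(u')\pi(u)$. Hence $Q_a$ is a subgroup and
$Q_aQ_b=Q_b$. Choose $i$ such that $\tau^i(b)$ has a prefix $za$. If
$ub$ is a prefix then so is $\tau^i(u)za$. Thus
$Q_b\pi(z)\subseteq Q_a$, and $Q_b$ is a single right coset of $Q_a$.
It follows that $Q_b\pi(b)=Q_c$ whenever $bc$ is a factor. Label the
vertex $b^+$ by $Q_b\pi(b)$ and the vertex $c^-$ by $Q_c$. The graph
is connected, so all labels equal $Q_a$. Then $Q_a\pi(b)=Q_a$ for all
$b$, that is $Q_a=Q$. In particular, for each $q\in Q$, every factor
has an occurrence preceded by a prefix with image $q$.

By this and primitivity we can fix $i$ such that, for all $b\in\cA$
and $q\in Q$, the word $\tau^i(b)$ has a prefix $z_{q,b}\,a$ with
$\pi(z_{q,b})=q^{-1}$. Let $R$ be the group generated by all words
$u\in K$ for which $ua$ is a prefix. If $ub$ is a prefix and
$\pi(u)=q$ then $\tau^i(u)z_{q,b}\in R$. So the coset
$X(q,b)=R\tau^i(u)$ depends only on $q$ and $b$. For every factor $bc$
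and every $q$ we get
$$
X(q,b)\,\tau^i(b)=X(q\pi(b),c).
$$
For fixed $q$, label $b^+$ by $X(q\pi(b)^{-1},b)\tau^i(b)$ and $c^-$
by $X(q,c)$. Connectedness shows that $X(q,c)=X(q)$ does not depend on
$c$. Then $X(q)\tau^i(f)=X(q\pi(f))$ for all $f\in F$. Since $X(1)=R$,
this gives $\tau^i(K)\subseteq R$. As $K$ is finitely generated, a
finite set $S$ of the generators of $R$ satisfies
$\tau^i(K)\subseteq\langle S\rangle$. This set works for all large
powers of $\tau$.
\end{proof}

Keep $\tau$ and $a$ from the lemma. To a morphism
$\varphi:\cA^*\to\NN^*$ we attach the homomorphism
\begin{equation}\label{eq_rho}
\rho:F\to\Gl_2(\ZZ),\qquad \rho(b)=A_{\varphi(\tau(b))}\quad(b\in\cA).
\end{equation}
By (i), its reduction $\pi$ modulo $p^2$ satisfies $\pi\tau=\pi$. Put
$K=\ker\pi$.

\begin{proposition}\label{prop_decay}
Let $\sigma$ be primitive and connected. For all $\epsilon$, $N$ and
$M$ there is $\ell_1$ with the following property. Suppose that
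$(w,v)\in\lmad_{\epsilon,N}$ and that $w$ begins with
$\varphi(\tau^{n+1}(a))$. Then the numbers
$\delta_j=\delta_v(\rho\tau^j(K))$ satisfy
\begin{equation}\label{eq_decay}
\delta_{j+\ell}\le p^{-M\ell}\delta_j\qquad(j\ge0,\ \ell\ge\ell_1,\ j+\ell\le n).
\end{equation}
\end{proposition}

\begin{proof}
Put $W_j=\varphi(\tau^{j+1}(a))$ and $S_j=\varphi(\tau^{j+1}(S))$,
with $S$ from Lemma~\ref{lem_return}. Then
$H_j=\rho\tau^j(\langle S\rangle)$, and so
$$
\rho\tau^{j+1}(K)\subseteq H_j\subseteq\rho\tau^j(K).
$$
Thus $W_j,\ldots,W_{j+\ell}$ and $S_j,\ldots,S_{j+\ell-1}$ form a
tower of height $\ell-1$. Theorem~\ref{th_core} with $2M$ in place of
$M$ gives
$\delta_{j+\ell}\le\delta_v(H_{j+\ell-1})\le p^{-2M(\ell-1)}\delta_j$
for large $\ell$.
\end{proof}

We also need the following fact, compare~\cite[Section~8]{Bad}.

\begin{lemma}\label{lem_eigen}
Let $u,u'$ be non-empty words over $\NN$. If $A_u$ and $A_{u'}$ have a
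common eigenvector over a field of characteristic zero then $uu'=u'u$.
\end{lemma}

\begin{proof}
The matrix $A_u$ has determinant $\pm1$ and spectral radius greater
than $1$. So its eigenvalues and eigenlines are conjugate quadratic
irrationals. If one of these lines is an eigenline of $A_{u'}$ then so
is the other, and the matrices commute. It remains to recall that
$u\mapsto A_u$ is injective.
\end{proof}

The group $K$ contains $b^{\#G}$ for each letter $b$. Since commuting
words are powers of one word, Lemma~\ref{lem_eigen} shows that
\begin{equation}\label{eq_pos}
\delta_j>0\text{ for all }j\text{ if }\varphi\text{ is $\sigma$-aperiodic.}
\end{equation}

\section{Proof of Theorem~\ref{th_pattern}}

We first check that Section~\ref{sec_towers} applies. The argument is
familiar from the cohomology of substitution tilings~\cite{BD}.

\begin{lemma}
A primitive $p$-nondegenerate substitution is connected.
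\end{lemma}

\begin{proof}
Send $b^-$ to $c^-$ and $b^+$ to $c'^+$, where $c$ and $c'$ are the
first and last letters of $\sigma(b)$. This induces a self-map
$\kappa$ of the set of components of the graph. For a complex function
$h$ on that set define $\partial h\in\mathrm{Hom}(F,\CC)$ by
$\partial h(b)=h(b^+)-h(b^-)$. Telescoping gives
$(\partial h)\circ\sigma=\partial(h\circ\kappa)$. By primitivity
$\partial h=0$ only for constant $h$. The eigenvalues of
$h\mapsto h\circ\kappa$ are zero or roots of unity. So if there were
two components, the incidence matrix of $\sigma$ would have such an
eigenvalue.
\end{proof}

Suppose that Theorem~\ref{th_pattern} fails for some $\epsilon$ and
$N$. Using primitivity and shifting the words, we find for every $n$ a
pair $(w_n,v_n)\in\lmad_{\epsilon,N}$ and a $\sigma$-aperiodic
$\varphi_n$ such that $w_n$ begins with $\varphi_n(\tau^{n+1}(a))$.
Define $\rho_n$ by~\eqref{eq_rho}. We restrict $n$ to an infinite set
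on which $\pi$, and hence $K$, is constant. By~\eqref{eq_pos} we may
write the numbers from Proposition~\ref{prop_decay} as
$\delta_{n,j}=p^{-k_{n,j}}$ with $k_{n,j}$ finite.

If $\sigma$ is invertible then $\tau(K)=K$. So $\delta_{n,j}$ does not
depend on $j$, which contradicts~\eqref{eq_decay}. From now on
$\sigma$ is $p$-nondegenerate. Let $f_1,\ldots,f_s$ be a free basis of
$K$, and let $B$ be the integer matrix whose $i$th row is the
abelianization of $\tau(f_i)$. No eigenvalue of $B$ is zero or a root
of unity.

\smallskip\noindent\emph{Step 1: linearization.} For each $n$ choose a
basis of $\ZZ_p^2$ in which $v_n=(1,0)$. In this basis
$d(v_ng,v_n)=|g_{12}|_p$. For $f\in K$ and $g=\rho_n\tau^j(f)$ put
$$
\chi_{n,j}(f)=\frac{g_{11}}{g_{22}}\in1+p^2\ZZ_p,\qquad
c_{n,j}(f)=p^{-k_{n,j}}\frac{g_{12}}{g_{22}}\in\ZZ_p .
$$
Let $\Omega$ be the set of pointwise limits of the functions
$\chi_{n,j}$ along sequences with $j\to\infty$ and $n-j\to\infty$. It
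is compact and non-empty. Since $\chi_{n,j+1}=\chi_{n,j}\tau$, the map
$\chi\mapsto\chi\tau$ sends $\Omega$ onto itself.

Take $\chi\in\Omega$. After passing to a subsequence, the
corresponding $c_{n,j}$ converge pointwise to some $c:K\to\ZZ_p$.
By~\eqref{eq_decay} we have $k_{n,j}\to\infty$, so the matrices $g$
become triangular in the limit. Matrix multiplication then gives
\begin{equation}\label{eq_cocycle}
\chi(ff')=\chi(f)\chi(f'),\qquad c(ff')=c(f)+\chi(f)c(f').
\end{equation}
The displacement $\delta_{n,j}$ is attained on one of the generators,
so $\max_i|c(f_i)|_p=1$. On the other hand~\eqref{eq_decay} gives
$|c(\tau^\ell(f))|_p\le p^{-M\ell}$ for all $f\in K$ and
$\ell\ge\ell_1(M)$.

Expanding $c(\tau(f_i))$ by means of~\eqref{eq_cocycle} we get an
identity of columns
$$
\bigl(c(\tau(f_i))\bigr)_i=J(\chi)\,\bigl(c(f_i)\bigr)_i .
$$
Here $J$ is the matrix of Fox derivatives~\cite{Fox} of $\tau|_K$. Its
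entries are integer Laurent polynomials in
$\chi(f_1),\ldots,\chi(f_s)$, and $J(1)=B$. Put $D=\det J$. The pair
$(\chi\tau,c\tau)$ again satisfies~\eqref{eq_cocycle}, so the identity
can be iterated. A matrix over $\ZZ_p$ multiplies the norm of a vector
by at least the absolute value of its determinant. We conclude that
\begin{equation}\label{eq_sum}
\sum_{i=0}^{\ell-1}\ord_pD(\chi\tau^i)\ge M\ell
\qquad\text{for all }\chi\in\Omega,\ M\in\NN,\ \ell\ge\ell_1(M).
\end{equation}

\smallskip\noindent\emph{Step 2: $D$ vanishes along an orbit.}
Identify $\chi$ with the column $(\chi(f_i))_i$. Taking $p$-adic
logarithms turns $\chi\mapsto\chi\tau$ into multiplication by $B$ on
$p^2\ZZ_p^s$. As this map is surjective on $\Omega$, the set
$\log\Omega$ lies in $L=\bigcap_iB^i(p^2\ZZ_p^s)$. The map $B$ is an
automorphism of the $\ZZ_p$-module $L$. Choose $e\ge1$ such that $B^e$
is the identity on $L/p^2L$. Then $B^{et}=\exp(t\log B^e)$ is defined
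on $L$ by a power series which converges for $t\in\ZZ_p$.

Fix $\chi\in\Omega$ and put $\chi_t=\exp(B^{et}\log\chi)$. For
$t\in\NN$ this is $\chi\tau^{et}$, so by continuity $\chi_t\in\Omega$
for all $t\in\ZZ_p$. The functions $D_i(t)=D(\chi_t\tau^i)$,
$0\le i<e$, are power series convergent on $\ZZ_p$.
Apply~\eqref{eq_sum} to $\chi_t$ with $\ell$ a large multiple of $e$,
and integrate with respect to the Haar probability measure. By
translation invariance,
$$
\sum_{i=0}^{e-1}\int_{\ZZ_p}\ord_pD_i(t)\,dt\ge Me\qquad\text{for every }M.
$$
By the Weierstrass preparation theorem, a non-zero convergent power
series has the same absolute value on $\ZZ_p$ as a non-zero
polynomial, so its valuation is integrable. Hence some $D_i$ vanishes
identically. Thus there is $\psi\in(1+p^2\ZZ_p)^s$ with
$D(\psi\tau^{et})=0$ for all integers $t\ge0$.

\smallskip\noindent\emph{Step 3: $D$ vanishes at $1$.} We use
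Laurent's theorem~\cite{Laurent}: in characteristic zero, the Zariski
closure of a subset of a finitely generated subgroup of
$\mathbb{G}_m^s$ is a finite union of cosets of subtori. The
coordinates of the points $\psi\tau^{et}$ are monomials in those of
$\psi$. So the theorem applies to the Zariski closure $Z$ of this
orbit, and $D$ vanishes on $Z$.

The map $\chi\mapsto\chi\tau^e$ is an isogeny of $\mathbb{G}_m^s$
which sends $Z$ into itself. It sends components of maximal dimension
onto components of maximal dimension. Hence some component is mapped
onto itself by $\chi\mapsto\chi\tau^h$, for some $h\ge1$. Write this
component as $yT$, where $T$ is a subtorus and $y$ is a point of the
orbit. Let $X\subseteq\ZZ^s$ be the lattice of rows $m$ for which the
monomial $\chi^m$ is trivial on $T$. The invariance of $yT$ gives
$$
XB^h\subseteq X,\qquad y^{m(B^h-I)}=1\quad(m\in X).
$$
Since $B^h-I$ is non-singular, $X(B^h-I)$ has finite index in $X$. So
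$y^m$ is a root of unity for every $m\in X$. But $y^m$ lies in the
torsion-free group $1+p^2\ZZ_p$, hence $y^m=1$. Therefore $y\in T$ and
$1\in Z$. We get $\det B=D(1)=0$, a contradiction.\qed

\section{Random substitutions. Proof of Theorem~\ref{th_random}}

Choose the words $\sigma(b)$ independently and uniformly from $\cA^k$.
With probability tending to $1$ each of them contains every letter,
and then $\sigma$ is primitive. We will show that the matrices in the
definition of nondegeneracy are even expanding.

Let $\pi:F\to G$ have image $Q$. Its Cayley graph has an edge from $q$
to $q\pi(b)$ for each $(q,b)\in Q\times\cA$. Let
$E=\RR^{Q\times\cA}$ be the edge space, with the Euclidean norm
$|\cdot|_2$ and the left action of $Q$. The space of cycles
$Z_\pi\subseteq E$ is the abelianization of $\ker\pi$ tensored with
$\RR$. Let $\Sigma(z)$ be the sum of the coordinates of $z\in E$, and
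let $m$ be the constant vector with $\Sigma(m)=1$. Then
$Z_\pi=\RR m\oplus Z_\pi^0$, where $Z^0_\pi=Z_\pi\cap\ker\Sigma$. By
Maschke's theorem and the exact sequence
$$
0\to Z_\pi\to E\to\RR^Q\to\RR\to0,
$$
the isomorphism class of the $Q$-module $Z_\pi^0$ depends only on $Q$
and $r$. (This is the classical formula of Gasch\"utz.)

For a word $u$ let $[u]\in E$ count the edges of the path in this
graph which starts at $1$ and reads $u$. Let $J_\pi:E\to E$ be the
equivariant linear map which sends the edge $(1,b)$ to $[\sigma(b)]$.
We claim that for every fixed $\pi':F\to G$ with the same image $Q$,
the probability of the event
\begin{equation}\label{eq_expand}
|J_\pi z|_2\ge2|z|_2\quad\text{for all }z\in Z_{\pi'}
\end{equation}
tends to $1$.

Write $[\sigma(b)]=km+\sqrt k\,Y_b^{(k)}$. The successive edges of the
path form an irreducible finite Markov chain with stationary
distribution $m$. By the central limit theorem for such
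chains~\cite[I.16]{Chung}, the vectors $Y_b^{(k)}$ converge in law to
independent centred Gaussian vectors $Y_b$. The limiting variance of a
function on the edges is zero exactly when this function, minus its
mean, sums to zero along every closed directed path. These paths span
$Z_\pi$, because the graph is strongly connected. Hence the support of
each $Y_b$ is the whole of $Z_\pi^0$.

Let $Y^{(k)}$ and $Y$ be the equivariant maps which send $(1,b)$ to
$Y_b^{(k)}$ and $Y_b$ respectively. Then $Y$ has a density on the
space of all equivariant maps $E\to Z_\pi^0$. This space contains a
map which is injective on $Z^0_{\pi'}$: take an isomorphism
$Z^0_{\pi'}\to Z^0_\pi$ and extend it by zero on an invariant
complement. So the determinant of $Y|_{Z^0_{\pi'}}$ is a non-zero
polynomial in $Y$, and almost surely it does not vanish. Consequently
the quadratic form $|\Sigma(z)m|_2^2+|Yz|_2^2$ is almost surely
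positive definite on $Z_{\pi'}$.

We have $J_\pi z=k\Sigma(z)m+\sqrt k\,Y^{(k)}z$. The two summands are
orthogonal, since $\Sigma(Y^{(k)}z)=0$. Thus
$$
|J_\pi z|_2^2\ge k\bigl(|\Sigma(z)m|_2^2+|Y^{(k)}z|_2^2\bigr).
$$
The minimum of the bracket on the unit sphere of $Z_{\pi'}$ converges
in law to an almost surely positive random variable. This proves the
claim.

There are finitely many pairs $(\pi,\pi')$, so with probability
tending to $1$ the bound~\eqref{eq_expand} holds for all of them.
Suppose that it does, and that $\pi\sigma^e=\pi$. The images of the
homomorphisms $\pi_i=\pi\sigma^i$ decrease and are periodic, so they
coincide. The map $Z_{\pi_{i+1}}\to Z_{\pi_i}$ induced by
$\sigma:\ker\pi_{i+1}\to\ker\pi_i$ is the restriction of $J_{\pi_i}$.
Hence $\sigma^e$ expands every vector of $Z_\pi$ by a factor of at
least $2^e$, and all its eigenvalues have modulus at least $2^e$. So
$\sigma$ is $p$-nondegenerate.\qed

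\section{The Thue--Morse word. Proof of Theorem~\ref{th_tm}}

Let $\sigma(a)=ab$ and $\sigma(b)=ba$. All four words of length two
occur, so $\sigma$ is connected. Put
$$
X_n=A_{\varphi(\sigma^n(a))},\quad Y_n=A_{\varphi(\sigma^n(b))},\quad
\Delta_n=\det(X_nY_n-Y_nX_n).
$$
For $n\ge2$ the matrices $X_n$ and $Y_n$ have determinant $1$ and a
common trace $x_n$, which is an integer greater than $2$. The morphism
$\varphi$ is injective, so $\varphi(\sigma^n(a))$ and
$\varphi(\sigma^n(b))$ do not commute. By Lemma~\ref{lem_eigen} the
two matrices have no common eigenvector, and hence $\Delta_n\ne0$.

If $X,Y\in\mathrm{SL}_2$ both have trace $x$ and $\tr XY=z$, then
$$
\tr(X^2Y^2)-2=x^2(z-2),\qquad \det(XY-YX)=(z-2)(x^2-z-2).
$$
For $n\ge2$ this gives the well known trace recursion
(see~\cite{AP}) together with a recursion for $\Delta_n$:
\begin{equation}\label{eq_trace}
x_{n+2}-2=x_n^2(x_{n+1}-2),\qquad \Delta_{n+1}=-(x_{n+2}-2)\Delta_n .
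\end{equation}

We claim that $p\nmid x_n$ for all large $n$. If $p$ is odd and
divides some $x_n$ with $n\ge2$, then $x_i\equiv2\pmod p$ for all
$i\ge n+2$, which proves the claim. If $p=2$ and both letters are odd,
then $X_n\equiv A_1^{2^n}\pmod2$, and this matrix has odd trace.
By~\eqref{eq_trace} it follows that $\ord_p(x_n-2)$ is eventually
constant, and therefore
\begin{equation}\label{eq_lin}
\ord_p\Delta_n=O(n).
\end{equation}

Now suppose that $(\varphi(w_{tm}),v)\in\lmad$. Here $w_{tm}$ is the
fixed point which begins with $a$, so we may use this letter in
Lemma~\ref{lem_return}. Let $\tau=\sigma^e$ and $h=\#G$. Every $h$th
power in $F$ lies in $K$. Hence $X_n^h$ and $Y_n^h$ belong to
$\rho\tau^j(K)$ for $j=\lfloor n/e\rfloor-1$. In a basis with
$v=(1,0)$, the upper right entries of both matrices have absolute
value at most $\delta_j$. Therefore
$$
|\det(X_n^hY_n^h-Y_n^hX_n^h)|_p\le\delta_j .
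$$
Modulo scalar matrices we have $X_n^h=U(x_n)X_n$ and
$Y_n^h=U(x_n)Y_n$, where
$$
U(x)=\prod_{i=1}^{h-1}\Bigl(x-2\cos\frac{i\pi}{h}\Bigr)\in\ZZ[x]
$$
is a Chebyshev polynomial. So the determinant equals
$U(x_n)^4\Delta_n$. Proposition~\ref{prop_decay} and~\eqref{eq_lin}
give
\begin{equation}\label{eq_fast}
\frac{\ord_pU(x_n)}{n}\to\infty .
\end{equation}

Let $P_n=(x_n,x_{n+1})\in\ZZ_p^2$. Then $P_{n+1}=\Phi(P_n)$, where
$\Phi(x,z)=(z,x^2(z-2)+2)$. By~\eqref{eq_fast} the coordinates of each
limit point of $(P_n)$ are roots of $U$. So the set $\Xi$ of limit
points is finite, and $\Phi$ maps it to itself. At $(x,z)\in\Xi$ the
Jacobian $-2x(z-2)$ of $\Phi$ is non-zero, because $x$ is a $p$-adic
unit and $U(2)\ne0$. Hence there is $\gamma>0$ such that
$$
\mathrm{dist}(P_{n+1},\Xi)\ge\gamma\,\mathrm{dist}(P_n,\Xi)
$$
for all large $n$. These distances are positive, since an integer
$x_n>2$ is not a root of $U$. So they decay at most exponentially. But
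the roots of $U$ are simple, so by~\eqref{eq_fast} they decay faster
than any exponential. This contradiction proves the theorem.\qed

\medskip\noindent{\bf Remark.} If $p=2$ and the traces $x_n$ are
eventually even, then~\eqref{eq_trace} shows that $\ord_2\Delta_n$
grows quadratically. This is compatible with Theorem~\ref{th_core},
and our argument gives no contradiction in that case.

\section{Proof of Theorem~\ref{th_hole}}

As in~\cite{Bad}, we use the fact that two different letters give rise
to a unipotent matrix. Suppose that $(w,v)\in\lmad$, with constant
$\epsilon$. Consider the homeomorphism $(y,v)\mapsto(\TT y,vA_{y_0})$
of $Y\times\PP$, and let $Z$ be the set of limit points of the forward
orbit of $(y,v)$. It is a non-empty compact invariant subset of
$Y\times\pbad_\epsilon$. By minimality each of its fibres
$Z_{y'}\subset\PP$, $y'\in Y$, is non-empty.

Fix $k$ and let $\mathcal{B}(y')$ be the set of balls of radius
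$p^{-k}$ which meet $Z_{y'}$. Then
$\mathcal{B}(\TT y')=\mathcal{B}(y')A_{y'_0}$. Since $Z$ is closed,
$\mathcal{B}(y'')\subseteq\mathcal{B}(y')$ for all $y''$ near $y'$. So
the set where $\#\mathcal{B}$ is maximal is closed and invariant, and
hence equals $Y$. It follows that $\mathcal{B}$ is locally constant,
and so it depends on only finitely many coordinates.

Let $y',y''\in Y$ differ only in position $0$, where they have letters
$a\ne b$. Then $\mathcal{B}(\TT^ny')=\mathcal{B}(\TT^ny'')$ whenever
$|n|$ is large. Moving towards the origin from the left and from the
right, we find that $\mathcal{B}(y')=\mathcal{B}(y'')$ and
$\mathcal{B}(y')A_a=\mathcal{B}(y'')A_b$. This holds for every $k$, so
the closed set $Z_{y'}$ is invariant under
$$
A_aA_b^{-1}=\begin{pmatrix}1&0\\a-b&1\end{pmatrix}.
$$
Either $Z_{y'}$ contains $(1,0)$, or it contains a point $(t:1)$ and
with it all points $(t':1)$ with $t'\in t+(a-b)\ZZ_p$. In both cases
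$\pbad_\epsilon$ contains a rational point, which is impossible.\qed

\begin{thebibliography}{99}

\bibitem{ANL}
F. Adiceam, E. Nesharim, F. Lunnon, On the $t$-adic Littlewood
conjecture. {\it Duke Math. J.} 170 (2021), 2371--2419.

\bibitem{AP}
F. Axel, J. Peyri\`ere, Spectrum and extended states in a harmonic
chain with controlled disorder: effects of the Thue--Morse symmetry.
{\it J. Stat. Phys.} 57 (1989), 1013--1047.

\bibitem{Bad}
D. Badziahin, On continued fraction expansion of potential
counterexamples to $p$-adic Littlewood conjecture. arXiv:1406.3594.

\bibitem{BBEK}
D. Badziahin, Y. Bugeaud, M. Einsiedler, D. Kleinbock, On the
complexity of a putative counterexample to the $p$-adic Littlewood
conjecture. {\it Compositio Math.} 151 (2015), 1647--1662. Numbering
as in arXiv:1405.5545.

\bibitem{BD}
M. Barge, B. Diamond, Cohomology in one-dimensional substitution
tiling spaces. {\it Proc. Amer. Math. Soc.} 136 (2008), 2183--2191.

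\bibitem{BGNPP}
V. Berth\'e, H. Goulet-Ouellet, C.-F. Nyberg-Brodda, D. Perrin,
K. Petersen, Density of group languages in shift spaces.
arXiv:2403.17892.

\bibitem{BKN}
J. Blackman, S. Kristensen, M. J. Northey, A note on the base-$p$
expansions of putative counterexamples to the $p$-adic Littlewood
conjecture. {\it Expo. Math.} 42 (2024). arXiv:2306.09853.

\bibitem{BDM}
Y. Bugeaud, M. Drmota, B. de Mathan, On a mixed Littlewood conjecture
in Diophantine approximation. {\it Acta Arith.} 128 (2007), 107--124.

\bibitem{Chung}
K. L. Chung, Markov Chains with Stationary Transition Probabilities.
Second edition, Springer, 1967.

\bibitem{EK}
M. Einsiedler, D. Kleinbock, Measure rigidity and $p$-adic
Littlewood-type problems. {\it Compositio Math.} 143 (2007), 689--702.

\bibitem{EL}
M. Einsiedler, E. Lindenstrauss, On measures invariant under tori on
quotients of semisimple groups. {\it Ann. of Math.} 181 (2015),
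993--1031.

\bibitem{Fox}
R. H. Fox, Free differential calculus I. {\it Ann. of Math.} 57
(1953), 547--560.

\bibitem{GGLS}
F. Gheeraert, H. Goulet-Ouellet, J. Leroy, P. Stas, Stability
properties for subgroups generated by return words. arXiv:2410.12534.

\bibitem{LS}
L. Lai, J. Sprang, On the $P(t)$-adic Littlewood conjecture in odd
characteristics. arXiv:2606.00633.

\bibitem{Laurent}
M. Laurent, \'Equations diophantiennes exponentielles. {\it Invent.
Math.} 78 (1984), 299--327.

\bibitem{Lin}
E. Lindenstrauss, Invariant measures and arithmetic quantum unique
ergodicity. {\it Ann. of Math.} 163 (2006), 165--219.

\bibitem{MT}
B. de Mathan, O. Teuli\'e, Probl\`emes diophantiens simultan\'es.
{\it Monatsh. Math.} 143 (2004), 229--245.

\bibitem{Mosse}
B. Moss\'e, Puissances de mots et reconnaissabilit\'e des points fixes
d'une substitution. {\it Theoret. Comput. Sci.} 99 (1992), 327--334.

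\bibitem{VV}
D. Vitorino, I. Vukusic, Some bounds related to the $2$-adic
Littlewood conjecture. arXiv:2506.04110.

\end{thebibliography}
\end{document}
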